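# One Tree Suffices: A Short Potential-Function Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goel and Post showed that in single-sink buy-at-bulk network design one tree is within a constant factor of optimal for all concave cost functions at once. From a $\lambda$-approximation for rent-or-buy they obtain the ratio $(1+\epsilon)\lambda(8+4\sqrt5)\approx 16.94\,(1+\epsilon)\lambda$. We give a shorter, self-contained proof. It maintains one spanning tree, repeatedly applies one elementary operation to it, and checks that a potential never increases. It needs no light approximate shortest-path trees, no layer-by-layer accounting and no optimization of parameters. The ratio improves to $16(1+\epsilon)\lambda$, with the same running time.

## 1. Introduction

We are given a connected undirected graph with $n$ vertices, $m$ edges, lengths $\ell_e\ge0$, a sink $s$, and integer demands $d_v\ge 0$ of total $D\ge1$. A *routing tree* is a subtree $T$ of the graph containing $s$ and all vertices of positive demand. Sending all demands to $s$ along $T$ puts a flow $x_e$ on each edge. For a concave nondecreasing function $f$ with $f(0)=0$, the cost of $T$ is
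$$f(T)=\sum_{e\in T}\ell_e\,f(x_e).$$
Let $T_f^*$ be a cheapest routing tree for $f$. (As is standard, concavity implies that routings other than trees are no cheaper.) A tree $T$ is a *simultaneous $\rho$-approximation* if $f(T)\le\rho f(T_f^*)$ for every such $f$.

The special case $f(x)=\min\{x,M\}$ is the *single-sink rent-or-buy* problem. We write
$$A_M(T)=\sum_{e\in T}\ell_e\min\{x_e,M\},\qquad \mathrm{OPT}(M)=\min_T A_M(T).$$

### Previous results

Goel and Estrin [4] introduced the problem and achieved the simultaneous ratio $O(\log D)$. Goel and Post first found a distribution over trees with constant expected ratio for each fixed $f$ [5]. They then proved that one tree suffices [6, Theorem 4.4]: a $\lambda$-approximation for rent-or-buy gives the simultaneous ratio $(1+\epsilon)\lambda(8+4\sqrt5)$.

This yields $47.45$ in randomized polynomial time (refined in [6] to $47.07$), $55.58$ in deterministic polynomial time, and $16.95$ for existence. I know of no other proof of a constant ratio. Recent work that uses the theorem [11] still relies on the construction and lemmas of [6].

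### What is new

We give a new and simpler proof of the Goel–Post theorem, in a slightly stronger form.

**Theorem 1.** *Fix $\epsilon>0$. Given a $\lambda$-approximation algorithm for single-sink rent-or-buy with running time $t(n,m)$, one can find a simultaneous $16(1+\epsilon)\lambda$-approximation in time $O\big((t(n,m)+m+n\log n)\log (2D)\big)$. Moreover:*

- *a simultaneous $44.81$-approximation can be found in randomized polynomial time, with high probability;*
- *a simultaneous $52.49$-approximation can be found in deterministic polynomial time;*
- *a simultaneous $16$-approximation always exists.*

Both proofs use the standard reduction to rent-or-buy costs, which we include in Section 4. After that reduction, the proof in [6] has five parts:

1. a lemma that makes the rent and buy costs of the approximate solutions monotone;
2. two pruning passes, and a lemma showing that the surviving solutions suffice;
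3. the light approximate shortest-path tree (LAST) theorem of Khuller, Raghavachari and Young [10], applied layer by layer in contracted graphs;
4. two inductions over the layers, in opposite directions;
5. an optimization over four parameters.

We replace these by one lemma, proved from the triangle inequality (Section 2), and one induction (Section 3). Neither uses any outside result.

**Credit for ideas.** The reduction to rent-or-buy costs comes from [4, 6]. From [6] we also keep the notion of a core, the idea that successive cores should be geometrically separated, and the device of bounding a displaced demand's distance to a core by walking back to its source. Cutting a tree where the accumulated demand reaches a threshold is a classical technique for a single cost function [7, 8, 9]. The new points are that such a cut can be applied again and again to the whole current tree while controlling every $A_M$ at once, and that a single potential pays for all the cuts.

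## 2. Splicing a core into a tree

All trees are rooted at $s$. A *core* is any subtree $C$ of the graph that contains $s$. Its *length* and *rent* are
$$B(C)=\sum_{e\in C}\ell_e,\qquad R(C)=\sum_v d_v\operatorname{dist}(v,C),$$
where $\operatorname{dist}(v,C)$ is the distance in the graph from $v$ to the nearest vertex of $C$.

Let $P_C$ be the spanning tree obtained by attaching all other vertices to $C$ by a shortest-path forest. Bounding $\min\{x_e,M\}$ by $M$ on $C$ and by $x_e$ elsewhere gives
$$A_M(P_C)\le R(C)+MB(C).$$

Our one operation is this: *follow the old tree until $U$ units have gathered, then head straight for the core.* Bound (1) below says that this does little harm for small $M$. Bound (2) says that for large $M$ the result is nearly as good as the core.

**Lemma 2 (splicing).** *Let $T$ be a spanning tree, let $C$ be a core of length $B$ and rent $R$, and let $U>0$. There is a spanning tree $T'=\operatorname{splice}(T,C,U)$ such that, for every $a\ge A_U(T)$ and every $M\ge0$,*
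$$A_M(T')\le A_M(T)+\frac MU\,(a+R)+MB, \tag{1}$$
$$A_M(T')\le 2a+R+MB. \tag{2}$$

*Proof.* Push the demands up $T$, starting at the leaves. Each vertex other than $s$ collects its own demand and whatever its children pass to it. If the total is less than $U$, it passes everything to its parent. Otherwise it keeps everything and is called a *hub*.

Let $t_v$ be the distance that the demand of $v$ travels before it stops at a hub or at $s$. If $x_e$ is the flow on $e$ in $T$, then at most $\min\{x_e,U\}$ units are pushed across $e$. Hence
$$\sum_v d_vt_v\le A_U(T)\le a .$$

Let $S$ be the subtree of $P_C$ consisting of $C$ and the paths from the hubs to $C$. Give each vertex of $S$ other than $s$ its parent in $S$, and let each vertex outside $S$ keep its parent in $T$. From any vertex, the new parent pointers follow $T$ until they first meet $S$, and then follow $S$ to $s$. So they form a spanning tree $T'$.

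*Proof of (1).* An edge of $T'$ outside $S$ carries only demand that has so far followed $T$. These edges therefore cost at most $A_M(T)$ in total. The edges of $S$ cost at most $M\big(B+\sum_{\text{hubs }w}\operatorname{dist}(w,C)\big)$. Each hub $w$ keeps at least $U$ units, and if it keeps the demand of $v$, then $\operatorname{dist}(w,C)\le t_v+\operatorname{dist}(v,C)$. Thus
$$U\sum_{\text{hubs }w}\operatorname{dist}(w,C)\le\sum_v d_v\big(t_v+\operatorname{dist}(v,C)\big)\le a+R,$$
which gives (1).

*Proof of (2).* The edges of $C$ cost at most $MB$. The other edges cost at most the total distance that all units of demand travel in $T'$ before reaching $C$. Since $S$ contains $s$ and all hubs, the demand of $v$ meets $S$ after a distance of at most $t_v$. From there it follows a shortest path to $C$, of length at most $t_v+\operatorname{dist}(v,C)$. The total is at most $\sum_v d_v\big(2t_v+\operatorname{dist}(v,C)\big)\le 2a+R$. ∎

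## 3. One tree for all cores

**Theorem 3.** *Let $\mathcal C$ be a family of cores that contains the trivial core $\{s\}$ and a core of rent $0$. Put*
$$g(M)=\min_{C\in\mathcal C}\big(R(C)+MB(C)\big).$$
*The algorithm below returns a spanning tree $T$ with $A_M(T)\le16\,g(M)$ for all $M\ge0$.*

On $[0,\infty)$ the function $g$ is concave, piecewise linear and nondecreasing. The two special cores ensure that $g$ is bounded and that $g(0)=0$.

> **Algorithm.** Set $U_0=0$. For $i=0,1,2,\dots$:
>
> 1. Let $C_i$ be a shortest core in $\mathcal C$ among those of rent at most $4g(U_i)$. Let $B_i$ be its length and $R_i$ its rent.
> 2. Let $T_i=\operatorname{splice}(T_{i-1},C_i,U_i)$, except that $T_0=P_{C_0}$.
> 3. Define the line $h_i(M)=2g(U_i)+(M-U_i)B_i$. If $B_i=0$, set $U_{i+1}=\infty$ and return $T_i$. Otherwise let $U_{i+1}$ be the largest $M$ with $h_i(M)\le 2g(M)$.

In words, we start on the graph of $2g$ and follow a line whose slope is the length of the current core. When the line is about to rise above $2g$, we splice in a new core.

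Step 1 is possible because a core attaining $g(U_i)$ is eligible. If $B_i>0$, then $h_i$ is unbounded while $g$ is bounded, so $U_{i+1}$ exists, and $h_i=2g$ at both $U_i$ and $U_{i+1}\ge U_i$. By concavity of $g$, or by monotonicity if $B_i=0$,
$$h_i(M)\le2g(M)\qquad\text{for }U_i\le M<U_{i+1}. \tag{3}$$

*Proof of Theorem 3.* The potential is the current cost plus a reserve for all later splices:
$$\Phi_i(M)=A_M(T_i)+7MB_i .$$
We show by induction that, for all $M\ge0$,
$$\Phi_i(M)\le 8h_i(M)\qquad\text{and, if }i\ge1,\qquad\Phi_i(M)\le\Phi_{i-1}(M). \tag{4}$$

For $i=0$ we have $R_0\le 4g(0)=0$. So $A_M(T_0)\le MB_0$, and $\Phi_0(M)\le8MB_0=8h_0(M)$.

Now suppose that (4) holds for $i$ and that $B_i>0$. Write $U=U_{i+1}$. Take a core in $\mathcal C$ that attains $g$ at $U$ and immediately to the right of $U$. Let $R^*$ and $B^*$ be its rent and length, so that $g(U)=R^*+UB^*$.

The line $h_i$ meets $2g$ at $U$ and exceeds it afterwards, so $2B^*<B_i$. Being shorter than $C_i$, this core was not eligible in round $i$. It is eligible in round $i+1$. Hence
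$$R^*>4g(U_i)\ge 2h_i(0)\qquad\text{and}\qquad B_{i+1}\le B^*<B_i/2. \tag{5}$$
In particular $g(U)\ge R^*>0$, so $U>0$ and the next splice is defined.

Put $a=16g(U)-7UB_i$. Since $h_i(U)=2g(U)$, the induction hypothesis at $M=U$ says that $A_U(T_i)\le a$. Also $UB_i=2g(U)-h_i(0)$, so (5) gives
$$a=2g(U)+7h_i(0)\le 2g(U)+4R^*.$$
Together with $R_{i+1}\le4g(U)$ and $B_{i+1}\le B^*$, this yields the key inequality
$$2a+R_{i+1}+8UB_{i+1}\;\le\;8g(U)+8R^*+8UB^*\;=\;16g(U). \tag{6}$$

Both halves of (4) now follow. By (2) and (6),
$$\Phi_{i+1}(M)\le 2a+R_{i+1}+8MB_{i+1}\le16g(U)+8(M-U)B_{i+1}=8h_{i+1}(M).$$
By (1), (6) and the definition of $a$,
$$\begin{aligned}\Phi_{i+1}(M)&\le A_M(T_i)+\frac MU\big(a+R_{i+1}+8UB_{i+1}\big)\\&\le A_M(T_i)+\frac MU\big(16g(U)-a\big)=\Phi_i(M).\end{aligned}$$
This completes the induction.

By (5) no core is chosen twice, so the algorithm stops in some round $k$. Given $M\ge0$, choose $i\le k$ with $U_i\le M<U_{i+1}$. By (4) and (3),
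$$A_M(T_k)\le\Phi_k(M)\le\Phi_i(M)\le8h_i(M)\le16g(M).\qquad∎$$

## 4. Proof of Theorem 1

What remains is the standard reduction and a count of the running time.

**Rent-or-buy costs suffice.** Given $f$, let $\Delta_j=f(j)-f(j-1)$ for $1\le j\le D$, and let $\Delta_{D+1}=0$. The numbers $c_j=\Delta_j-\Delta_{j+1}$ are nonnegative, because $f$ is concave and nondecreasing. Comparing increments shows that
$$f(x)=\sum_{j=1}^Dc_j\min\{x,j\}\qquad\text{for }x=0,1,\dots,D.$$
So $f(T)=\sum_jc_jA_j(T)$ for every routing tree $T$. If $A_M(T)\le\rho\,\mathrm{OPT}(M)$ for all $M\in[1,D]$, it follows that
$$f(T)\le\rho\sum_jc_jA_j(T_f^*)=\rho f(T^*_f).$$

**Rent-or-buy solutions give cores.** Let $T$ be a routing tree and let $M>0$. Flows do not decrease toward $s$, so $s$ and the edges with $x_e\ge M$ form a core $C$. The other edges of $T$ carry all demands to $C$. Hence $R(C)\le\sum_{e\in T\setminus C}\ell_ex_e$, and
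$$R(C)+MB(C)\le A_M(T). \tag{7}$$
If $M=1$, the other edges carry no flow, so $R(C)=0$.

**The ratio.** Run the $\lambda$-approximation for each $M_j=(1+\epsilon)^j\le D$, where $j=0,1,\dots$. Let $\mathcal C$ consist of the resulting cores and $\{s\}$. The core for $M_0=1$ has rent $0$, so Theorem 3 applies.

For $M\in[1,D]$, choose $j$ with $M_j\le M<(1+\epsilon)M_j$. By the definition of $g$ and by (7),
$$g(M)\le(1+\epsilon)g(M_j)\le(1+\epsilon)\lambda\,\mathrm{OPT}(M_j)\le(1+\epsilon)\lambda\,\mathrm{OPT}(M).$$
The tree of Theorem 3 is therefore a simultaneous $16(1+\epsilon)\lambda$-approximation.

**Running time.** We count arithmetic operations at unit cost. There are $|\mathcal C|=O(\log(2D))$ cores. Each needs at most one call to the rent-or-buy algorithm, one run of Dijkstra's algorithm to obtain $P_C$ and $R(C)$, and at most one splice, which then takes $O(n)$ time.

Steps 1 and 3 take $O(|\mathcal C|)$ time per round, since
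$$U_{i+1}=\min\left\{\frac{2R(C)-h_i(0)}{B_i-2B(C)}\;:\;C\in\mathcal C,\ 2B(C)<B_i\right\}.$$
By (5), each $C_i$ with $i<k$ is longer than all later cores together, so it has an edge that lies in none of them. Thus $k\le m$, and these steps take $O(m|\mathcal C|)$ time in total. This gives the stated bound.

**The three numerical bounds.** For existence, let $\mathcal C$ be the family of all cores. Then $g(M)\le\mathrm{OPT}(M)$ by (7), and the ratio is $16$.

For the algorithms we use the same two published subroutines as [6]. Single-sink rent-or-buy has a deterministic polynomial-time $3.28$-approximation [3, 12]. It also has a randomized polynomial-time algorithm with expected ratio $2.8$, namely that of [3] run with the Steiner tree algorithm of [2]; the value is calculated in [6].

In the randomized case, take the best of $O(\epsilon^{-1}\log(|\mathcal C|/\eta))$ independent runs for each $M_j$. By Markov's inequality and a union bound, all the chosen trees are $2.8(1+\epsilon)$-approximate with probability at least $1-\eta$. Since $16\cdot2.8=44.8$ and $16\cdot3.28=52.48$, a small fixed $\epsilon$ gives the ratios $44.81$ and $52.49$. ∎

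**Remark.** The choice of the points $U_i$ is a doubling scheme for the concave function $g$. It is in the spirit of the discretizations used to prove K-divisibility in interpolation theory [1], although no result from that theory is used.
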